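\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newenvironment{definition}{\begin{trivlist}\item[\hskip\labelsep{\bfseries Definition}]}{\end{trivlist}}
\newenvironment{aside}{\par\medskip\hrule\medskip\noindent\small\sffamily$\clubsuit$\ }{\par\medskip\hrule\medskip}
\newcommand{\Prob}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Half}{\mathbb H}
\newcommand{\F}{\mathcal F}
\newcommand{\cent}{\mathbf c}
\newcommand{\bA}{\mathbf A}
\newcommand{\bH}{\mathbf H}
\newcommand{\bL}{\mathbf L}
\newcommand{\p}{\partial}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[The partition function of crossing annulus SLE]{A short proof of the Feynman--Kac formula for crossing SLE in an annulus}
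\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Lawler's formula for the partition function of crossing $SLE_\kappa$, $\kappa\le4$, in an annulus. The formula involves a killed diffusion whose drift blows up at the terminal time. Our proof needs no information about the diffusion at that time. Finiteness, smoothness and the differential equation for the partition function follow.
\end{abstract}

\maketitle

\section{Introduction}

The Schramm--Loewner evolution ($SLE_\kappa$) was constructed in simply connected domains \cite{Schramm}. For $\kappa\le4$, the effect of shrinking such a domain is described by the Brownian loop measure \cite{LSW,LW}. Lawler \cite{LJSP,L} took this rule as the definition of $SLE_\kappa$ in multiply connected domains. It is then not clear that the total mass, or partition function, is finite or smooth.

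The main result of \cite{L}, Theorem 5.1 there, settles this for curves that cross an annulus. Fix the winding and lift the curve to a strip. The theorem says that the partition function is that of chordal $SLE_\kappa$ in the strip, times the survival probability $V$ of an explicit killed diffusion.

The proof in \cite{L} builds a local martingale from $V$, and the work lies in following it to the terminal time. One shows that the diffusion tends to zero, which is delicate for $\kappa=4$. One shows that the killing rate is monotone, and by a coupling that $V$ is monotone. This controls the process after a further change of measure, and then the limit of the martingale has to be identified.

Zhan \cite{Zwhole} had constructed reversible $SLE_\kappa$ in the annulus starting from a differential equation, and the use of the Feynman--Kac formula in this subject is due to him. He proved the restriction property of his process in \cite{Zrest}. That route also rests on estimates for a diffusion up to the terminal time. Aru and Bordereau \cite{AB} use the Gaussian free field to treat crossing curves in finitely connected domains for $\kappa=4$. The papers \cite{JL,HLW} on several crossing curves build on the results of Lawler and Zhan for one curve.

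Here we start from the ratio $W$ of the two partition functions, rather than from $V$, and only consider times strictly before the terminal one. There are three steps.
\begin{itemize}
\item The domain Markov property shows that $W$ is invariant under the killed diffusion. The same conditioning shows that $W\le1$.
\item Confining the curve to a rectangle shows that $W$ is close to $1$ wherever the killing rate is small compared with the inverse square of the remaining time.
\item The probability of being killed is at most one. With the first two steps, this forces $W=V$.
\end{itemize}
The convergence of the diffusion, the monotonicity, the coupling and the terminal value of the martingale all drop out, and $\kappa=4$ is no longer special.

The It\^o calculation that we use is the one of Lawler, Schramm and Werner \cite{LSW}, which was adapted to the annulus in \cite{Zhan,Zrest,L}. The division of the loops into three classes in Lemma \ref{markov} comes from \cite{L}. The regime of Lemma \ref{thin} also appears in \cite{Zrest}, where it is studied through the diffusion. What is new, as far as we know, is the direct proof that $W\le1$ and the way in which the last two steps replace the analysis at the terminal time.

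Section \ref{prelsec} lists the standard facts that we quote and checks one identity. Section \ref{crosssec} states and proves the theorem, using no result of \cite{L}. Section \ref{partsec} returns to the annulus and derives the differential equation and the driving function. We do not discuss the other topics of \cite{L}, such as endpoints on the same boundary circle or the limit of large modulus. Paragraphs marked $\clubsuit$ are commentary and are not used in the proofs.

\section{Preliminaries}\label{prelsec}

Throughout, $0<\kappa\le4$ and
\[ b=\frac{6-\kappa}{2\kappa}>0,\qquad \cent=b\,(3\kappa-8). \]

\subsection{Notation}

\begin{itemize}
\item $\Half$ is the upper half plane, $S_r=\{0<\Im z<r\}$ and $A_r=\{e^{-r}<|z|<1\}$. The map $\psi(z)=e^{iz}$ is the covering of $A_r$ by $S_r$.
\item If $\gamma$ is a curve, $\gamma_t=\gamma[0,t]$. Its translates form the set $\tilde\gamma=\bigcup_{k\ne0}(\gamma+2\pi k)$, and $\tilde\gamma_t$ is defined in the same way.
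\item $m_D(J_1,J_2)$ is the Brownian loop measure of the loops in $D$ that meet both $J_1$ and $J_2$.
\item $Sf=f'''/f'-\frac32(f''/f')^2$ is the Schwarzian derivative.
\item For functions of $(r,x)$, a dot denotes $\p_r$ and a prime denotes $\p_x$.
\end{itemize}

\subsection{Chordal $SLE_\kappa$ and the Brownian loop measure}

We write the chordal Loewner equation as $\p_ug_u=2/(g_u-U_u)$. Chordal $SLE_\kappa$ is obtained when $U$ is $\sqrt\kappa$ times a Brownian motion. It is a simple curve that tends to infinity and meets $\R$ only at $0$ \cite{RS}, and it has the domain Markov property at stopping times.

The loop measure is conformally invariant, and its restriction to loops in a subdomain is the loop measure of the subdomain. The quantity $m_\Half(J_1,J_2)$ is finite if $J_1$ is bounded and at positive distance from $J_2$.

A \emph{hull} is a bounded, relatively closed set $J\subset\Half$ with $\Half\setminus J$ simply connected. Let $\Phi_J:\Half\setminus J\to\Half$ be the conformal map with $\Phi_J(w)=w+o(1)$ at infinity. We use two facts from \cite{LSW,LW}; see also \cite{LBook,LPark}.

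\begin{itemize}
\item \textbf{Boundary perturbation.} Suppose $0\notin\overline J$. The law of $SLE_\kappa$ in $\Half$ from $0$ to $\infty$, weighted by
\[ 1\{\gamma\cap J=\emptyset\}\,\exp\{\tfrac\cent2\,m_\Half(\gamma,J)\}, \]
equals $\Phi_J'(0)^b$ times the law of $SLE_\kappa$ in $\Half\setminus J$ from $0$ to $\infty$.

\item \textbf{Bubble decomposition.} Let $\gamma$ be a simple curve in $\Half$ with Loewner maps $g_u$ and driving function $U$. Root each loop that meets $\gamma$ at the first point $\gamma(u)$ that lies on it, and apply $g_u$. The resulting measure is $2\,du$ times the Brownian bubble measure at $U_u$. If $U_u\notin\overline J$, the bubbles at $U_u$ that meet the hull $J$ have measure $-S\Phi_J(U_u)/6$.
\end{itemize}

\subsection{Some functions on the strip}

Let $\alpha=\alpha_r=\pi/(2r)$. With sums over $\Z$ taken symmetrically, set
\begin{align*}
\bL(r,x)&=2\alpha\tanh(\alpha x),\\
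\bH(r,z)&=-\frac zr+2\alpha\sum_{k\in\Z}\coth(\alpha(z+2\pi k)),\\
\bH_I(r,x)&=\Re\bH(r,x+ir)=-\frac xr+\sum_{k\in\Z}\bL(r,x+2\pi k),\\
\bA(r,x)&=\alpha^2\sum_{k\ne0}\frac{\cosh^2(\alpha x)}{\sinh^2(2\pi\alpha k)\,\cosh^2(\alpha(x+2\pi k))}.
\end{align*}
The functions $\bL,\bH_I,\bA$ are those of \cite{L}. They are smooth on $(0,\infty)\times\R$, and $\bH_I$ has period $2\pi$ in $x$. Near $z=0$,
\[ \bH(r,z)=\frac2z+\rho(r)\,z+O(z^3),\qquad
\rho(r)=-\frac1r+\frac{2\alpha^2}3-\sum_{k\neq0}\frac{2\alpha^2}{\sinh^2(2\pi\alpha k)}. \]

The map
\begin{equation}\label{Fdef}
F(z)=\alpha\tanh(\alpha(z-x))+\alpha\tanh(\alpha x)
\end{equation}
takes $S_r$ conformally onto $\Half$. It has $F(0)=0$, a pole of residue $1$ at $x+ir$, and $SF=-2\alpha^2$. The boundary Poisson kernel of $S_r$ between $0$ and $x+ir$ is
\[ K(r,x)=F'(0)=\frac{\alpha^2}{\cosh^2(\alpha x)}. \]
The chordal $SLE_\kappa$ measure $\mu_{S_r}(0,x+ir)$ is the law of chordal $SLE_\kappa$ multiplied by the partition function
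\[ Z(r,x)=\Psi_{S_r}(0,x+ir)=K(r,x)^b. \]

\begin{lemma}\label{identity}
If $\Theta=b\bH_I'+b\rho+\cent\alpha^2/3$, then
\[ \dot Z=\frac\kappa2Z''+\bH_IZ'+(\Theta+2b\bA)\,Z. \]
\end{lemma}

\begin{proof}
Let $c_k=\coth(2\pi\alpha k)$ and $t_k=\tanh(\alpha(x+2\pi k))$. The addition formulas give $\bA=\alpha^2\sum_{k\ne0}(c_k-t_k)^2$ and $(c_k-t_k)\tanh(\alpha x)=c_kt_k-1$. Hence
\[ (1-t_k^2)-(c_k^2-1)+2(c_k-t_k)\tanh(\alpha x)=-(c_k-t_k)^2. \]
Multiply by $2\alpha^2$ and sum over $k\ne0$, using $c_{-k}=-c_k$. This gives
\[ \bH_I'+\rho-\bL\bH_I+\frac{2-x\bL}r=\bL'-\bL^2+\frac{2\alpha^2}3-2\bA. \]
Now $Z'/Z=-b\bL$, $\dot Z/Z=b(x\bL-2)/r$ and $\bL'=2\alpha^2-\bL^2/2$. Therefore
\begin{align*}
\frac{\frac\kappa2Z''+\bH_IZ'-\dot Z}{bZ}+\bH_I'+\rho
&=\Big(\frac{\kappa b}2-1\Big)\bL^2+\Big(1-\frac\kappa2\Big)\bL'+\frac{2\alpha^2}3-2\bA\\
&=\Big(\frac83-\kappa\Big)\alpha^2-2\bA.
\end{align*}
Since $b(\frac83-\kappa)=-\cent/3$, this is the claim.
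\end{proof}

\subsection{Annulus Loewner equation}\label{annsec}

The following facts are from \cite{Zhan}; they are summarized in \cite[Sections 2 and 3]{Zrest}.

Call a simple curve started at $0$, and otherwise lying in $S_r$, \emph{admissible} if it is disjoint from its translates. Such a curve can be parametrized so that $A_r\setminus\psi(\gamma_t)$ is conformally equivalent to $A_{r-t}$, and we always use this parametrization. There is then a continuous function $\xi$ with $\xi_0=0$ such that the solution of
\[ \p_th_t(z)=\bH(r-t,h_t(z)-\xi_t),\qquad h_0(z)=z, \]
maps $S_r\setminus(\gamma_t\cup\tilde\gamma_t)$ conformally onto $S_{r-t}$. The map $h_t$ commutes with translation by $2\pi$ and sends $\gamma(t)$ to $\xi_t$.

If $\xi=\sqrt\kappa B$ for a standard Brownian motion $B$, then almost surely $\xi$ is the driving function of a curve that is admissible on $[0,t]$ for every $t<r$. We write $\Prob^0,\E^0$ for the law of this curve, which has no target point.

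Given $z_0=x+ir$, let $X_t=\Re h_t(z_0)-\xi_t$. The Loewner equation gives
\begin{equation}\label{top}
dX_t=\bH_I(r-t,X_t)\,dt-d\xi_t,\qquad \p_t\log h_t'(z_0)=\bH_I'(r-t,X_t).
\end{equation}

\section{Crossing $SLE_\kappa$ in an annulus}\label{crosssec}

Let $\gamma$ be a simple curve in $S_r$ from $0$ to $z_0=x+ir$. Suppose a loop in $S_r$ meets $\gamma$, and let $\gamma(t)$ be the first point of $\gamma$ on the loop. We call the loop \emph{bad} if it meets $\tilde\gamma_t$. Let $m(\gamma)$ be the loop measure of the set of bad loops.

\begin{definition}
\cite{L} The measure $\nu_{S_r}(0,x+ir)$ has density
\[ Y=1\{\gamma\cap\tilde\gamma=\emptyset\}\,\exp\{\tfrac\cent2\,m(\gamma)\} \]
with respect to $\mu_{S_r}(0,x+ir)$. Its total mass is denoted by $\tilde\Psi(r,x)$.
\end{definition}

Up to a factor depending only on $r$, this is the lift of $SLE_\kappa$ in $A_r$ restricted to one winding number; see Section \ref{partsec}.

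\subsection{Main result}

\begin{theorem}[Lawler]\label{main}
For $0<\kappa\le4$, $r>0$ and $x\in\R$,
\[ \tilde\Psi(r,x)=V(r,x)\,\Psi_{S_r}(0,x+ir), \]
where
\[ V(r,x)=\E^x\Big[\exp\Big\{-2b\int_0^r\bA(r-s,X_s)\,ds\Big\}\Big] \]
and, under $\E^x$, the process $X$ starts at $x$ and satisfies
\begin{equation}\label{sde}
dX_t=[\bH_I(r-t,X_t)-b\kappa\,\bL(r-t,X_t)]\,dt+\sqrt\kappa\,dB_t,\qquad 0\le t<r.
\end{equation}
In particular, $\tilde\Psi(r,x)\le\Psi_{S_r}(0,x+ir)$. The functions $V$ and $\tilde\Psi$ are positive and $C^\infty$ on $(0,\infty)\times\R$, and
\begin{equation}\label{vpde}
\dot V=\frac\kappa2V''+(\bH_I-b\kappa\bL)\,V'-2b\bA V.
\end{equation}
\end{theorem}

The drift in \eqref{sde} is bounded and Lipschitz on $[0,t]$ for each $t<r$, so $X$ is well defined. Let $\Prob,\E$ refer to chordal $SLE_\kappa$ in $S_r$ from $0$ to $z_0$, and set
\[ W(r,x)=\E[Y]\in[0,\infty],\qquad e_t=\exp\Big\{-2b\int_0^t\bA(r-s,X_s)\,ds\Big\}. \]
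Then $\tilde\Psi=WZ$, and our goal is to show that $W=V$.

\subsection{Radon--Nikodym derivative}

Under $\Prob$, the admissible initial segments of $\gamma$ are $\gamma_t$, $0\le t<T$, for some $T\le r$. On the event
\[ G=\{\gamma\cap\tilde\gamma=\emptyset\} \]
we have $T=r$, since the modulus tends to zero as the curve approaches $z_0$.

Let $F$ be as in \eqref{Fdef}, and let $g_u,U_u$ be the chordal Loewner maps and driving function of $F\circ\gamma$. For an admissible segment $\gamma_t$, let $u(t)$ be the corresponding chordal time. The set $J_t=g_{u(t)}(F(\tilde\gamma_t\cap S_r))$ is a hull at positive distance from $U_{u(t)}$. Define
\[ Q_t=\Phi_{J_t}'(U_{u(t)}), \]
and let $m_t$ be the measure of the bad loops that meet $\gamma_t$. These quantities, like $X_t$, depend only on $\gamma_t$.

\begin{proposition}\label{density}
If $t<r$ and $\varphi$ is a nonnegative function of $\gamma_t$, then
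\begin{multline}\label{rn}
Z(r,x)\,\E\big[\varphi\,Q_t^b\,e^{\cent m_t/2};\,T>t\big]\\
=\E^0\Big[\varphi\,Z(r-t,X_t)\exp\int_0^t\Theta(r-s,X_s)\,ds\Big].
\end{multline}
In particular, for every measurable $\phi:\R\to[0,\infty]$,
\begin{equation}\label{killed}
\E\big[\phi(X_t)\,Q_t^b\,e^{\cent m_t/2};\,T>t\big]=\E^x[\phi(X_t)\,e_t].
\end{equation}
\end{proposition}

\begin{proof}
The map $f_t=g_{u(t)}\circ F\circ h_t^{-1}$ takes $S_{r-t}$ onto $\Half\setminus J_t$. It extends analytically across $\R$ near $\xi_t$, with $f_t(\xi_t)=U_{u(t)}$. The two Loewner equations give
\[ df_t(z)=\frac{2\,du(t)}{f_t(z)-f_t(\xi_t)}-f_t'(z)\,\bH(r-t,z-\xi_t)\,dt. \]
Since $f_t$ is analytic at $\xi_t$, the residues cancel, so $du(t)=f_t'(\xi_t)^2\,dt$. Expanding at $z=\xi_t$, we get at that point
\begin{equation}\label{fdot}
\p_tf_t=-3f_t'',\qquad \p_tf_t'=\frac{(f_t'')^2}{2f_t'}-\frac43f_t'''-\rho(r-t)f_t'.
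\end{equation}

Work under $\Prob^0$, and write $p_t=f_t''(\xi_t)/f_t'(\xi_t)$. It\^o's formula and \eqref{fdot} give
\begin{align*}
dU_{u(t)}&=f_t'(\xi_t)\,[d\xi_t-\kappa b\,p_t\,dt],\\
d\big[b\log f_t'(\xi_t)\big]&=b\,p_t\,d\xi_t+\Big[-\frac\kappa2b^2p_t^2+\frac\cent6Sf_t(\xi_t)-b\rho(r-t)\Big]dt.
\end{align*}
By the second equation,
\[ M_t=\Big(\frac{f_t'(\xi_t)}{K(r,x)}\Big)^b\exp\int_0^t\Big[b\rho(r-s)-\frac\cent6Sf_s(\xi_s)\Big]ds \]
is a local martingale with $M_0=1$ and $dM_t=b\,p_tM_t\,d\xi_t$.

Let $\tau_n=t\wedge\inf\{s:M_s\ge n\}$ and weight $\Prob^0$ by $M_{\tau_n}$. By Girsanov's theorem and the first equation, $U_{u(\cdot)}$ becomes, up to time $\tau_n$, a local martingale with quadratic variation $\kappa u(\cdot)$. So in the weighted measure $\gamma_{\tau_n}$ is an initial segment of chordal $SLE_\kappa$ from $0$ to $z_0$. It follows that
\[ \E\Big[\varphi;\ T>t,\ \max_{s\le t}M_s<n\Big]=\E^0\Big[\varphi\,M_t;\ \max_{s\le t}M_s<n\Big]. \]
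Along every admissible curve $M$ is continuous. Letting $n\to\infty$, we obtain
\begin{equation}\label{chordal}
\E[\varphi;\,T>t]=\E^0[\varphi\,M_t].
\end{equation}

Next, $\Phi_{J_t}\circ f_t$ maps $S_{r-t}$ onto $\Half$ and has a pole of residue $h_t'(z_0)$ at $h_t(z_0)$. Up to an additive constant it therefore equals
\[ h_t'(z_0)\,\alpha_{r-t}\tanh\big(\alpha_{r-t}(z-\Re h_t(z_0))\big). \]
Taking the derivative and the Schwarzian derivative at $\xi_t$ gives
\[ Q_t\,f_t'(\xi_t)=h_t'(z_0)\,K(r-t,X_t),\qquad
S\Phi_{J_t}(U_{u(t)})\,f_t'(\xi_t)^2+Sf_t(\xi_t)=-2\alpha_{r-t}^2. \]
By the bubble decomposition,
\[ m_t=-\frac13\int_0^tS\Phi_{J_s}(U_{u(s)})\,du(s)=\frac13\int_0^t\big[Sf_s(\xi_s)+2\alpha_{r-s}^2\big]\,ds. \]
Together with \eqref{top}, these formulas show that
\[ M_t\,Q_t^b\,e^{\cent m_t/2}=\frac{Z(r-t,X_t)}{Z(r,x)}\exp\int_0^t\Theta(r-s,X_s)\,ds. \]
Thus \eqref{rn} follows from \eqref{chordal}.

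Write the right-hand side of the last display as $N_te_t$. By Lemma \ref{identity} and \eqref{top}, under $\Prob^0$ we have $dN_t=b\bL(r-t,X_t)N_t\,d\xi_t$. As $\bL$ is bounded on the time interval $[0,t]$, $N$ is a martingale there. Weighting by $N_t$ gives $\xi$ the drift $b\kappa\bL$, so that $X$ solves \eqref{sde}. This proves \eqref{killed}.
\end{proof}

\subsection{The Markov property}

Let $\F_t$ be the $\sigma$-algebra of chordal $SLE_\kappa$ at the stopping time that equals $u(t)$ if $T>t$ and is infinite otherwise.

\begin{lemma}\label{markov}
Let $t<r$. On the event $\{T>t\}$,
\begin{equation}\label{cond}
\E[Y\mid\F_t]=Q_t^b\,e^{\cent m_t/2}\,W(r-t,X_t).
\end{equation}
If $\cent\ge0$, then also $\Prob(G\mid\F_t)\le Q_t^b$ on this event.
\end{lemma}

\begin{proof}
Given $\F_t$, the rest $\eta$ of the curve is chordal $SLE_\kappa$ in $S_r\setminus\gamma_t$. The event $G$ occurs exactly when $\eta$ avoids both $\tilde\gamma_t$ and its own translates. The bad loops fall into three classes.
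\begin{itemize}
\item Bad loops that meet $\gamma_t$. These have measure $m_t$.
\item Loops that miss $\gamma_t$ and meet both $\eta$ and $\tilde\gamma_t$. All such loops are bad.
\item Bad loops that miss $\gamma_t\cup\tilde\gamma_t$. Since $h_t$ commutes with translation by $2\pi$, the map $h_t-\xi_t$ carries these to the bad loops of the curve $\eta^*=h_t(\eta)-\xi_t$ in $S_{r-t}$.
\end{itemize}
Consequently
\[ Y(\gamma)=e^{\cent m_t/2}\cdot1\{\eta\cap\tilde\gamma_t=\emptyset\}\exp\{\tfrac\cent2\,m_{S_r\setminus\gamma_t}(\eta,\tilde\gamma_t)\}\cdot Y(\eta^*). \]
By the boundary perturbation rule, the middle factor has conditional mean $Q_t^b$, and weighting by it turns $\eta$ into $SLE_\kappa$ in $S_r\setminus(\gamma_t\cup\tilde\gamma_t)$. The curve $\eta^*$ is then $SLE_\kappa$ in $S_{r-t}$ from $0$ to $X_t+i(r-t)$. This gives \eqref{cond}. If $\cent\ge0$, the middle factor is at least $1_G$, which gives the second assertion.
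\end{proof}

\begin{proposition}\label{invariant}
We have $W\le1$ and, for every $t<r$,
\begin{equation}\label{semigroup}
W(r,x)=\E^x[e_t\,W(r-t,X_t)].
\end{equation}
\end{proposition}

\begin{proof}
Since $Y=0$ unless $T>t$, equation \eqref{semigroup} follows from \eqref{cond} and \eqref{killed}. If $\cent\le0$, then $Y\le1$. If $\cent>0$, Lemma \ref{markov} and \eqref{killed} give
\[ \E\big[e^{\cent m_t/2};G\big]\le\E\big[Q_t^b\,e^{\cent m_t/2};\,T>t\big]=\E^x[e_t]\le1. \]
On $G$ we have $m_t\uparrow m(\gamma)$ as $t\uparrow r$, so $W\le1$ by monotone convergence.
\end{proof}

\subsection{Thin strips}

\begin{lemma}\label{thin}
Let $\epsilon>0$. There exists $R>0$ such that $W(r,x)\ge1-\epsilon$ whenever $\alpha_r(\pi-|x|/2)\ge R$. Moreover, for all $r>0$ and $x\in\R$,
\begin{equation}\label{key}
1-W(r,x)\le\epsilon+e^{8R}\,r^2\bA(r,x).
\end{equation}
\end{lemma}

\begin{proof}
By symmetry we may take $x\ge0$. Let $\delta=\pi-x/2$, and suppose first that $\delta>0$. Set
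\[ J_-=\{z\in S_r:\Re z\le-\delta\},\qquad J_+=\{z\in S_r:\Re z\ge x+\delta\}. \]
The rectangle between these sets has width $2\pi$. If $\gamma$ stays in it, then $\tilde\gamma$ stays out of it, so $G$ occurs and every bad loop meets $J_-\cup J_+$. Hence $Y\ge Y_-Y_+$, where
\[ Y_\pm=1\{\gamma\cap J_\pm=\emptyset\}\exp\{-\tfrac{|\cent|}2\,m_{S_r}(\gamma,J_\pm)\}\in[0,1]. \]
In particular, $1-W\le\E[1-Y_-]+\E[1-Y_+]$.

The map $F$ is a M\"obius function of $e^{2\alpha z}$, so $F(J_\pm)$ are half disks centered on $\R$. The endpoints of their diameters are $F(y)$ and $F(y+ir)$, with $y=-\delta$ or $y=x+\delta$. In both cases
\[ \frac{F(y)}{F(y+ir)}=\tanh(\alpha y)\tanh(\alpha(y-x))\in[\lambda,1),\qquad\lambda=\tanh^2(\alpha\delta). \]
After a dilation and possibly a reflection, each of them therefore lies in the closed half disk $B_\lambda$ with diameter $[\lambda,1]$. So
\[ 1-W(r,x)\le2\,\E\Big[1-1\{\eta\cap B_\lambda=\emptyset\}\exp\{-\tfrac{|\cent|}2\,m_\Half(\eta,B_\lambda)\}\Big], \]
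where $\eta$ is $SLE_\kappa$ in $\Half$ from $0$ to $\infty$. As $\lambda\uparrow1$, the sets $B_\lambda$ decrease to the point $1$, which is almost surely at positive distance from $\eta$. Thus $\eta$ eventually misses $B_\lambda$, and $m_\Half(\eta,B_\lambda)$ is eventually finite and decreases to zero. By dominated convergence the right-hand side tends to zero. This proves the first assertion.

For \eqref{key} it remains to consider $\alpha\delta<R$, where $\delta$ may now have either sign. Keeping only the term $k=-1$ in $\bA$, we get
\[ \frac{\sqrt{\bA(r,x)}}\alpha\ge\frac{\cosh(\alpha x)}{\sinh(2\pi\alpha)\cosh(\alpha(x-2\pi))}\ge e^{\alpha(x-2\pi)-\alpha|x-2\pi|}=e^{-4\alpha\max(\delta,0)}\ge e^{-4R}. \]
Since $\alpha r>1$, this gives $e^{8R}r^2\bA(r,x)\ge1\ge1-W(r,x)$.
\end{proof}

\begin{aside}
A curve in a thin strip feels its translates only when $|x|$ exceeds $2\pi$ or comes within a few strip widths of it. At such points the killing rate is at least of order $r^{-2}$, which is not integrable at $r=0$. A path that survives cannot stay there, whatever its drift may be.
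\end{aside}

\subsection{Proof of Theorem \ref{main}}

Fix $\epsilon>0$ and let $R$ be as in Lemma \ref{thin}. Put
\[ a(t)=\E^x[e_t\,\bA(r-t,X_t)]. \]
Since $\p_te_t=-2b\,e_t\,\bA(r-t,X_t)$, we have $\int_0^ra(t)\,dt\le1/(2b)$. Therefore $\liminf_{t\uparrow r}(r-t)^2a(t)=0$. By Proposition \ref{invariant} and \eqref{key},
\[ 0\le\E^x[e_t]-W(r,x)=\E^x\big[e_t\,(1-W(r-t,X_t))\big]\le\epsilon+e^{8R}(r-t)^2a(t). \]
As $t\uparrow r$, $\E^x[e_t]$ decreases to $V(r,x)$. Hence $0\le V-W\le\epsilon$ for every $\epsilon>0$, and $W=V$.

For $t$ close to $r$, Lemma \ref{thin} gives $W(r-t,\cdot)\ge1/2$ on $[-\pi,\pi]$. The process $X_t$ lies in this interval with positive probability, so \eqref{semigroup} shows that $V>0$.

Smoothness is a standard consequence of the formula. Take smooth, compactly supported functions $\chi_n:(0,\infty)\times\R\to[0,1]$ that increase to $1$ and are eventually equal to $1$ on each compact set. Define $V_n$ as $V$, with $\chi_n\bA$ in place of $\bA$. Then $V_n=1$ for $r\le r_n$, for some $r_n>0$. On compact ranges of $r\ge r_n$, the drift and the potential are bounded together with all their derivatives. By the Feynman--Kac theorem \cite[Section 5.7]{KS}, $V_n$ is the bounded classical solution of \eqref{vpde}, with $\chi_n\bA$ in place of $\bA$, that equals $1$ at $r=r_n$. Finally, $0\le V_n\le1$ and $V_n\downarrow V$. The interior Schauder estimates \cite[Chapter 3]{Fr} show that all derivatives converge locally uniformly. So $V$ is $C^\infty$ and satisfies \eqref{vpde}, and $\tilde\Psi=VZ$ is $C^\infty$ as well. \qed

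\section{Annulus $SLE_\kappa$ in $A_r$}\label{partsec}

We finish by recording what the theorem says in the annulus. When the definition of $SLE_\kappa$ in $A_r$ is written in the covering strip \cite[Section 5]{L}, it reads
\[ \mu_{A_r}(1,e^{-r+ix})=\beta(r)\sum_{k\in\Z}\psi\circ\nu_{S_r}(0,x+2\pi k+ir),\qquad\beta(r)=e^{br-\cent m^*(r)/2}. \]
Here $m^*(r)$ is the measure of the loops in $A_r$ with nonzero winding number. It can be computed from the heat kernel of the flat cylinder $S_r/2\pi\Z$:
\begin{align*}
m^*(r)&=\sum_{k\ne0}\sum_{n\ge1}\int_0^\infty\frac{2\pi\,e^{-(2\pi k)^2/(2t)}}{\sqrt{2\pi t}}\,e^{-t\pi^2n^2/(2r^2)}\,\frac{dt}t
=2\sum_{k,n\ge1}\frac{e^{-2\pi^2kn/r}}k.
\end{align*}
So $m^*$ is smooth, and $\dot m^*=4\alpha^2\sum_{k\ge1}\sinh^{-2}(2\pi\alpha k)=2\alpha^2/3-1/r-\rho$.

\begin{corollary}
The total mass $\Psi(r,x)$ of $\mu_{A_r}(1,e^{-r+ix})$ is finite, positive and $C^\infty$, and it satisfies
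\begin{equation}\label{annpde}
\dot\Psi=\frac\kappa2\Psi''+\bH_I\Psi'+\Big[b\bH_I'+b-\frac br+(2b+\cent)\Big(\frac{\alpha^2}3-\frac{\dot m^*}2\Big)\Big]\Psi.
\end{equation}
So does the mass $\beta\tilde\Psi$ of a single winding number. Under the normalized measure $\mu_{A_r}(1,e^{-r+ix})/\Psi(r,x)$, the driving function satisfies
\begin{equation}\label{drive}
d\xi_t=-\kappa\,\frac{\Psi'}{\Psi}(r-t,X_t)\,dt+\sqrt\kappa\,dB_t,\qquad0\le t<r.
\end{equation}
\end{corollary}

\begin{proof}
Combining \eqref{vpde} with Lemma \ref{identity}, and using $Z'/Z=-b\bL$, we see that $\tilde\Psi=VZ$ solves
\[ \p_r\tilde\Psi=\frac\kappa2\tilde\Psi''+\bH_I\tilde\Psi'+\Theta\tilde\Psi. \]
Since $\tilde\Psi\le Z$, the series $\hat\Psi(r,x)=\sum_k\tilde\Psi(r,x+2\pi k)$ converges locally uniformly. The coefficients have period $2\pi$, so by the interior estimates $\hat\Psi$ is a smooth solution of the same equation. Multiplying by $\beta$ adds $b-\cent\dot m^*/2$ to $\Theta$. This gives \eqref{annpde} for $\beta\tilde\Psi$ and for $\Psi=\beta\hat\Psi$.

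By \eqref{cond} and \eqref{rn}, the measure that $\nu_{S_r}(0,x+ir)$ induces on $\gamma_t$ has density
\[ \tilde\Psi(r-t,X_t)\exp\int_0^t\Theta(r-s,X_s)\,ds \]
with respect to $\Prob^0$. Replacing $x$ by $x+2\pi k$ shifts $X$ by $2\pi k$ and leaves the exponential unchanged. Summing over $k$ thus replaces $\tilde\Psi$ by $\hat\Psi$, and Girsanov's theorem gives \eqref{drive}.
\end{proof}

Equation \eqref{annpde} is the equation for the partition function derived in \cite[Section 7.1]{L}. After $\Psi$ is multiplied by a suitable function of $r$, which does not affect \eqref{drive}, it becomes Zhan's equation $\dot\Gamma=\frac\kappa2\Gamma''+\bH_I\Gamma'+b\bH_I'\Gamma$ from \cite{Zwhole}.

\end{document}
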